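\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\Bim}{\mathbf{Bim}}
\newcommand{\Perm}{\mathbf{Perm}}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\Nm}{\mathsf N}
\newcommand{\DK}{\mathsf{DK}}
\newcommand{\Tn}{\mathsf T_n}
\newcommand{\Pn}{\mathsf P_n}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
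\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title{Splendid equivalences of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a splendid Rickard equivalence between two $p$-blocks induces a splendid Rickard equivalence between their wreath products with any finite permutation group.
Marcus proved this in 1996 for permutation groups of order prime to~$p$.
We show that his complex is never a Rickard complex for the other groups, unless the given equivalence is a shifted Morita equivalence, and we replace it by a simplicial tensor power.
As an application, we reduce the equivariant form of Brou\'e's conjecture for principal blocks to almost simple groups, with no restriction on the order of the group of automorphisms.
This includes a reduction of the splendid form of Rouquier's conjecture on principal blocks with an abelian hyperfocal subgroup.
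\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Much of modular representation theory compares a $p$-block of a finite group with a block of a smaller group.
A particularly strong comparison of two block algebras $A$ and $B$ is a \emph{splendid Rickard equivalence} \cite{Ri}.
It is given by a bounded complex $X$ of $p$-permutation bimodules such that $X\otimes_BX^*$ and $X^*\otimes_AX$ are homotopy equivalent, and not merely quasi-isomorphic, to $A$ and~$B$.
The Brauer construction is not exact, but it preserves homotopy equivalences.
For this reason a splendid equivalence also compares the centralizers of $p$-subgroups.
Any attempt to assemble such equivalences from the case of simple groups meets groups that permute isomorphic direct factors.
One is therefore led to ask:
if $A$ and $B$ are splendidly Rickard equivalent and $\Sigma$ is a subgroup of the symmetric group $\Sigma_n$, is the same true of the wreath products $A\wr\Sigma=A^{\otimes n}\rtimes\Sigma$ and $B\wr\Sigma$?

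Marcus \cite[Theorem~4.3]{Ma} gave a positive answer when $p$ does not divide $|\Sigma|$, using the complex
\begin{equation}\label{eq:naive}
X^{\otimes n}\rtimes\Sigma .
\end{equation}
His theorem enters the proof of Brou\'e's abelian defect group conjecture for symmetric groups \cite{ChR}, and the reduction of that conjecture to simple groups for principal blocks \cite{Ma,CrR}.
The complex~\eqref{eq:naive} induces a derived equivalence for every $\Sigma$; see Marcus and Minu\c t\u a \cite{MM}, who retain the hypothesis on $|\Sigma|$ for Rickard equivalences.
To our knowledge the question has remained open when $p$ divides $|\Sigma|$.
This case cannot be avoided once defect groups are allowed to be nonabelian.
We answer the question for all~$\Sigma$.

\begin{theorem}[Precise form: Theorem~\ref{thm:wreath}]\label{thm:A}
If two blocks $A$ and $B$ are splendidly Rickard equivalent, then so are $A\wr\Sigma$ and $B\wr\Sigma$, for every $n\ge1$ and every $\Sigma\le\Sigma_n$.
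\end{theorem}

A sharper analysis of~\eqref{eq:naive} could not prove this.

\begin{theorem}[Precise form: Proposition~\ref{prop:naive}]
If $p$ divides $|\Sigma|$ and $X$ has more than one nonzero term, then $X^{\otimes n}\rtimes\Sigma$ is not a Rickard complex.
\end{theorem}

We use instead the complex $\Pn(X)$ obtained by turning $X$ into a simplicial bimodule, taking the $n$-th tensor power in each simplicial degree, and normalizing.
The functor $\Pn$ preserves homotopy equivalences and tensor products equivariantly.
It is defined only on complexes in nonnegative degrees, however, and $X$ and its inverse cannot in general both be placed there.
We deal with this by shifting the inverse.
The functor $\Pn$ turns a shift into the tensor product with the chain complex of a representation sphere of $\Sigma_n$, and that complex is invertible up to equivariant homotopy.

The construction is compatible with automorphisms of $A$ and $B$, which makes it suitable for reduction arguments.
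Let $P$ be a Sylow $p$-subgroup of a finite group $G$.
The hyperfocal subgroup of the principal block of $G$ is $D=P\cap O^p(G)$ \cite{Pu}.
Rouquier \cite[A.2]{Ro2} proposed an extension of Brou\'e's conjecture \cite{Br} in which only the hyperfocal subgroup is assumed abelian.
For principal blocks, its splendid form asserts that $G$ and $N_G(D)$ have splendidly Rickard equivalent principal blocks whenever $D$ is abelian.
The group $P$ may then permute the simple components of $G$ nontrivially.

\begin{theorem}[Precise form: Theorem~\ref{thm:reduction} and Corollary~\ref{cor:rouquier}]
Let $K$ be a normal subgroup of $G$ with abelian Sylow $p$-subgroups.
The splendid form of Brou\'e's conjecture holds $G$-equivariantly for the principal block of $K$, provided that it holds equivariantly for the composition factors of $K$.
In particular, the splendid form of Rouquier's conjecture for principal blocks follows from its equivariant form for almost simple groups.
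\end{theorem}

For $G/K$ of order prime to $p$ this is due to Marcus \cite{Ma} and Craven and Rouquier \cite[\S4]{CrR}.
We do not verify the hypothesis for all simple groups, so this last theorem is a reduction and not a proof of either conjecture.

For an unconditional illustration, let $S$ be a nonabelian simple group with a nontrivial cyclic Sylow $p$-subgroup $C$, and let $\Sigma$ be any $p$-subgroup of $\Sigma_n$.
The group $S\wr\Sigma$ has Sylow subgroup $C\wr\Sigma$ and hyperfocal subgroup $C^n$.
Theorem~\ref{thm:A} turns the known equivalence for cyclic blocks into a proof of the splendid form of Rouquier's conjecture for the principal block of $S\wr\Sigma$.

Section~\ref{sec:rickard} sets up equivariant Rickard complexes.
Its content is essentially the Clifford theory of \cite{Ma}, expressed through Puig's interior algebras.
Section~\ref{sec:powers} constructs $\Pn$ and proves the main technical result, Theorem~\ref{thm:invertible}.
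Prolonging a nonadditive functor to simplicial objects is the method of Dold and Puppe \cite{Do,DP}.
For equivariant homotopy invariance we use the diagonal of the simplicial interval, as do Pavlov and Scholbach \cite[\S\S7.3--7.4]{PS}, who also explain why this argument fails for chain complexes.
The functor $\Pn$ is a chain-level relative of the norms of \cite{HHR,BH}, and the invertibility of representation spheres is known in several forms; see \cite{Ba,Mi} for invertible complexes of permutation modules.
Our contribution is the use of these tools to construct Rickard complexes.
Section~\ref{sec:wreath} treats wreath products, Section~\ref{sec:examples} gives examples, and Section~\ref{sec:principal} proves the reduction theorem.

\section{Equivariant Rickard complexes}\label{sec:rickard}

This section fixes the language for bimodules with a group action and records how invertible complexes pass to larger algebras.

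All groups are finite.
We fix a commutative ring $R$ and write $\otimes$ for $\otimes_R$.
The letter $k$ denotes a field of characteristic $p>0$, and $\cO$ denotes either $k$ or a complete discrete valuation ring with residue field~$k$.
Complexes are graded homologically, with $X[d]_i=X_{i-d}$.
The symbol $\simeq$ always means chain homotopy equivalence.
For complexes, $\Hom$ and $\End$ denote the total Hom complexes.

\subsection{Invertible complexes}

\begin{definition}
Let $\Lambda$ be a normal subgroup of a group $\Gamma$.
A \emph{$(\Gamma,\Lambda)$-algebra} is an $R$-algebra $A$ with an action $a\mapsto{}^\gamma a$ of $\Gamma$ by algebra automorphisms and a homomorphism $u\colon\Lambda\to A^\times$ such that
\[
u(\gamma\lambda\gamma^{-1})={}^\gamma u(\lambda),\qquad {}^\lambda a=u(\lambda)\,a\,u(\lambda)^{-1}\qquad(\gamma\in\Gamma,\ \lambda\in\Lambda).
\]
Given two such algebras, an \emph{equivariant $(A,B)$-bimodule} is an $A\otimes B^\op$-module $M$ with an $R$-linear action of $\Gamma$ such that
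\[
{}^\gamma(amb)={}^\gamma a\,{}^\gamma m\,{}^\gamma b,\qquad {}^\lambda m=u(\lambda)\,m\,u(\lambda)^{-1}.
\]
These form an abelian category $\Bim(A,B)$.
We write $\Ho(A,B)$ for its bounded homotopy category, in which both maps and homotopies are equivariant.
\end{definition}

If $\Gamma=\Lambda$, an equivariant bimodule is just a bimodule.
In general, $M\otimes_BM'$ with the diagonal action and $\Hom_A(M,M')$ with the conjugation action are again equivariant bimodules.

\begin{definition}
A bounded complex $X$ in $\Bim(A,B)$ is \emph{invertible} if there is a bounded complex $Y$ in $\Bim(B,A)$ with equivariant homotopy equivalences
\[
X\otimes_BY\simeq A,\qquad Y\otimes_AX\simeq B.
\]
It is an \emph{(equivariant) Rickard complex} for $(A,B)$ if, in addition, its terms are finitely generated projective both as left $A$-modules and as right $B$-modules.
\end{definition}

Both notions are preserved by shifts and by external tensor products over $R$.
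They are also preserved by restriction along a homomorphism of pairs $(\Gamma',\Lambda')\to(\Gamma,\Lambda)$, that is, a homomorphism $\Gamma'\to\Gamma$ that maps $\Lambda'$ into~$\Lambda$.

\begin{lemma}\label{lem:basic}
Let $X$ be a bounded complex in $\Bim(A,B)$ whose terms are finitely generated projective on either side.
\begin{enumerate}[(i)]
\item\label{it:end}
$X$ is invertible if and only if the action maps $B\to\End_A(X)$ and $A\to\End_{B^\op}(X)$ are equivariant homotopy equivalences.
Its inverse is then $\Hom_A(X,A)$.
\item\label{it:average}
If $[\Gamma:\Lambda]$ is a unit in $R$ and $X$ is invertible after forgetting the action of $\Gamma$, then $X$ is invertible.
\item\label{it:idempotent}
Suppose that $X$ is invertible and that $e$ is a $\Gamma$-invariant primitive central idempotent of $A$.
Then $B$ has a $\Gamma$-invariant primitive central idempotent $f$ such that $eX\simeq eXf$ and $eXf$ is an equivariant Rickard complex for $(Ae,Bf)$.
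\end{enumerate}
\end{lemma}

For a symmetric algebra $A$, such as a block algebra, $\Hom_A(X,A)$ is isomorphic to the $R$-dual $X^*$.
So for $\Gamma=\Lambda$ our definition agrees with the usual one.

\begin{proof}
(\ref{it:end}):
Let $Y$ be an inverse of $X$, and let $C$ be any $(\Gamma,\Lambda)$-algebra.
The functor $X\otimes_B-$ from $\Ho(B,C)$ to $\Ho(A,C)$ is an equivalence with inverse $Y\otimes_A-$, and it has the right adjoint $\Hom_A(X,-)$.
Taking $C=A$ gives $Y\simeq\Hom_A(X,A)$.
Taking $C=B$ shows that the unit $B\to\End_A(X)$ is a homotopy equivalence.
The other action map is treated symmetrically.
Conversely, projectivity gives
\[
\End_A(X)\cong\Hom_A(X,A)\otimes_AX,\qquad \End_{B^\op}(X)\cong X\otimes_B\Hom_{B^\op}(X,B).
\]
If both action maps are homotopy equivalences, $X$ thus has a left inverse and a right inverse, and so is invertible.

(\ref{it:average}):
By (\ref{it:end}), the cone of each action map has a contraction $s$ consisting of bimodule maps.
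Bimodule maps commute with $\Lambda$.
The average of $\gamma s\gamma^{-1}$ over $\gamma\in\Gamma/\Lambda$ is therefore defined, and it is an equivariant contraction.

(\ref{it:idempotent}):
Since $-\otimes_AX$ and $X\otimes_B-$ are equivalences, left and right multiplication identify the endomorphism ring of $X$ in $\Ho(A,B)$ with $Z(A)^\Gamma$ and with $Z(B)^\Gamma$.
Let $f$ correspond to $e$.
Forgetting the action extends this isomorphism to $Z(A)\cong Z(B)$, so $f$ is primitive in $Z(B)$.
Left multiplication by $e$ is homotopic to right multiplication by $f$.
Hence $eX(1-f)$ and $(1-e)Xf$ are contractible, and $fYe$ is an inverse of $eXf$.
\end{proof}

\subsection{Extension of algebras}

Let $\Lambda\le\widetilde\Lambda$ be normal subgroups of $\Gamma$.
For $M\in\Bim(A,B)$ put
\[
\widetilde M=M\otimes_{R\Lambda}R\widetilde\Lambda ,
\]
where $\Lambda$ acts on the right of $M$ through $u$.
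The group $\Gamma$ acts diagonally, by conjugation on the second factor.
The rule
\begin{equation}\label{eq:product}
(v\otimes x)(w\otimes y)=v\,{}^xw\otimes xy\qquad(x,y\in\widetilde\Lambda)
\end{equation}
makes $\widetilde A$ and $\widetilde B$ into $(\Gamma,\widetilde\Lambda)$-algebras with $u(x)=1\otimes x$.
The same rule makes $\widetilde M$ an equivariant $(\widetilde A,\widetilde B)$-bimodule.
It is well defined because ${}^\lambda w\,u(\lambda)=u(\lambda)w$ and ${}^xu(\lambda)=u(x\lambda x^{-1})$.
For $\Lambda=1$ and $\widetilde\Lambda=\Gamma$ we obtain the skew group algebra $A\rtimes\Gamma$, and we write $M\rtimes\Gamma$ for~$\widetilde M$.

\begin{proposition}[cf.\ \cite{Ma}]\label{prop:extension}
If $X$ is an equivariant Rickard complex for $(A,B)$, then $\widetilde X$ is an equivariant Rickard complex for $(\widetilde A,\widetilde B)$.
As a complex of left $\widetilde A$-modules with an action of $\Gamma$, it is isomorphic to $\widetilde A\otimes_AX$.
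\end{proposition}

\begin{proof}
Multiplication gives natural maps $\widetilde A\otimes_AM\to\widetilde M$ and $M\otimes_B\widetilde B\to\widetilde M$.
They are bijective on the summand belonging to each coset of $\Lambda$ in $\widetilde\Lambda$, hence are isomorphisms.
This proves the last assertion and the projectivity of the terms of~$\widetilde X$.
It also shows that the natural map of equivariant bimodules
\[
\widetilde M\otimes_{\widetilde B}\widetilde{M'}\longrightarrow(M\otimes_BM')^\sim,\qquad
(m\otimes x)\otimes(m'\otimes y)\longmapsto(m\otimes{}^xm')\otimes xy,
\]
is an isomorphism, since both sides are identified with $M\otimes_B\widetilde{M'}$.
The functor $M\mapsto\widetilde M$ is additive, so it preserves homotopy equivalences.
It therefore takes an inverse of $X$ to an inverse of~$\widetilde X$.
\end{proof}

\subsection{Permutation modules}\label{sec:perm}

We regard an $(RG,RH)$-bimodule as a module for $G\times H$, via $(g,h)m=gmh^{-1}$.

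\begin{definition}
For groups $E\le L$, let $\Perm(L,E)$ be the class of direct summands of the modules $\Ind_E^LU$, where $U$ is a finitely generated permutation $RE$-module.
If $D$ is a common subgroup of $G$ and $H$, a complex of $(RG,RH)$-bimodules is \emph{$D$-splendid} if its terms lie in $\Perm(G\times H,\Delta D)$, where $\Delta D$ is the diagonal copy of~$D$.
\end{definition}

For $R=\cO$, the class $\Perm(L,E)$ does not change if $E$ is replaced by a Sylow $p$-subgroup of $E$, and $\Perm(L,L)$ is the class of $p$-permutation modules.
When $D$ is a common Sylow subgroup we recover Rickard's definition of a splendid complex \cite{Ri}.
Some authors require only that the terms be $p$-permutation modules.
Theorem~\ref{thm:wreath} covers both conventions.

Let $M$ be an $\cO L$-module and $Q\le L$ a $p$-subgroup.
The \emph{Brauer construction} is the $kN_L(Q)$-module
\[
M(Q)=k\otimes_\cO\Bigl(M^Q\Big/\sum_{Q'<Q}\mathrm{tr}_{Q'}^Q\,M^{Q'}\Bigr).
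\]
It is an additive functor of $M$.
We use the following facts from \cite[\S5.8]{Li}.
For an $L$-set $\Omega$, the fixed points $\Omega^Q$ form a basis of $(\cO\Omega)(Q)$.
On $p$-permutation modules the Brauer construction commutes naturally with tensor products and duals.
A map $f$ of $p$-permutation $kL$-modules is split surjective if $f(Q)$ is surjective for all $p$-subgroups $Q$ \cite[Proposition~5.8.11]{Li}.

The next criterion goes back to Bouc \cite{Bo}.

\begin{lemma}\label{lem:contractible}
Let $C$ be a bounded complex of finitely generated permutation $\Z L$-modules.
Suppose that $(k\otimes_\Z C)(Q)$ is acyclic for every prime $p$ and every $p$-subgroup $Q\le L$, where $k=\overline{\mathbf F}_p$.
Then $C$ is contractible.
\end{lemma}

\begin{proof}
Fix $p$.
The differential onto the lowest nonzero term of $k\otimes_\Z C$ is surjective on all Brauer constructions, hence split surjective.
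Splitting off a contractible summand and using induction on the length, we find that $k\otimes_\Z C$ is contractible.

The group $\Hom_{\Z L}(\Z\Omega,\Z\Omega')$ has a basis indexed by the orbits of $L$ on $\Omega\times\Omega'$, and the same holds over $k$.
Thus $\End_{\Z L}(C)$ is a bounded complex of finitely generated free abelian groups, and
\[
k\otimes_\Z\End_{\Z L}(C)\cong\End_{kL}(k\otimes_\Z C).
\]
The right side is acyclic for every $p$, so $\End_{\Z L}(C)$ is acyclic.
In particular the identity of $C$ is null-homotopic.
\end{proof}

\section{Simplicial tensor powers}\label{sec:powers}

We now construct a tensor power of complexes that respects equivariant homotopies.
The main result of the section is Theorem~\ref{thm:invertible}, which says that it also respects invertibility.

\subsection{The construction}

Fix $n\ge1$.
If $A$ is a $(\Gamma,\Lambda)$-algebra, then $A^{\otimes n}$ is a $(\Gamma\wr\Sigma_n,\Lambda^n)$-algebra, with $\Sigma_n$ permuting the factors.
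In the same way we obtain a functor
\[
\Tn\colon\Bim(A,B)\to\Bim(A^{\otimes n},B^{\otimes n}),\qquad M\mapsto M^{\otimes n},\quad f\mapsto f^{\otimes n}.
\]
It is not additive for $n>1$, but like every functor it preserves retracts.
Reordering the factors gives a natural equivariant isomorphism
\begin{equation}\label{eq:monoidal}
\Tn(M)\otimes_{B^{\otimes n}}\Tn(M')\cong\Tn(M\otimes_BM').
\end{equation}

We recall two classical theorems, valid in any abelian category.
By the Dold--Kan theorem \cite[Theorem~8.4.1]{We}, the normalized chain functor $\Nm$ is an equivalence from simplicial objects to complexes in nonnegative degrees, under which simplicially homotopic maps correspond to chain homotopic maps.
Its inverse is given by
\[
\DK(X)_m=\bigoplus_{[m]\twoheadrightarrow[j]}X_j .
\]
The term $\Nm(M)_m$ is a direct summand of $M_m$, complementary to the degenerate part.
By the Eilenberg--Zilber theorem \cite[2.9 and 3.22]{DP}, for any biadditive functor $\boxtimes$ the shuffle map
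\[
\Nm(M)\boxtimes\Nm(M')\to\Nm(M\boxtimes M')
\]
is a homotopy equivalence, with natural inverse and natural homotopies.
On the right, $\boxtimes$ is applied in each simplicial degree.
The shuffle map is associative and compatible with interchanging the two factors.

\begin{definition}
The \emph{simplicial tensor power} of a complex $X$ in $\Bim(A,B)$ concentrated in nonnegative degrees is the complex
\[
\Pn(X)=\Nm\bigl(\Tn(\DK(X))\bigr)
\]
in $\Bim(A^{\otimes n},B^{\otimes n})$, where $\Tn$ is applied in each simplicial degree.
\end{definition}

\begin{proposition}\label{prop:power}
Let $X$ and $X'$ be complexes of equivariant bimodules in nonnegative degrees.
\begin{enumerate}[(i)]
\item\label{it:terms}
Each term of $\Pn(X)$ is a direct summand of $M^{\otimes n}$ for some finite direct sum $M$ of terms of $X$.
If $X$ vanishes above degree $d$, then $\Pn(X)$ vanishes above degree $nd$.
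\item\label{it:homotopy}
If $X\simeq X'$ in $\Bim(A,B)$, then $\Pn(X)\simeq\Pn(X')$, equivariantly for $\Gamma\wr\Sigma_n$.
\item\label{it:tensor}
For $X$ in $\Bim(A,B)$ and $X'$ in $\Bim(B,C)$ there is a $\Gamma\wr\Sigma_n$-equivariant homotopy equivalence
\[
\Pn(X)\otimes_{B^{\otimes n}}\Pn(X')\simeq\Pn(X\otimes_BX').
\]
\item\label{it:shuffle}
Let $\Sigma_n$ act on the ordinary tensor power $X^{\otimes n}$ with the Koszul signs.
The shuffle map $X^{\otimes n}\to\Pn(X)$ is equivariant, and it is a homotopy equivalence after forgetting the action of $\Sigma_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{it:terms}):
In degree $m$ take $M=\DK(X)_m$.
The $R$-module $M^{\otimes n}$ is a direct sum indexed by $n$-tuples of order-preserving surjections $[m]\twoheadrightarrow[j_\nu]$ with $j_\nu\le d$.
Each surjection separates at most $d$ of the $m$ pairs $\{i,i+1\}$.
If $m>nd$, some pair is identified by all $n$ surjections, so every summand is degenerate.

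(\ref{it:homotopy}):
Let $f,g\colon X\to X'$ be homotopic.
There is a simplicial homotopy
\[
h\colon\Z[\Delta^1]\otimes_\Z\DK(X)\to\DK(X')
\]
between $\DK(f)$ and $\DK(g)$.
It consists of morphisms $h_t\colon\DK(X)_m\to\DK(X')_m$ in $\Bim(A,B)$, one for each $m$-simplex $t$ of $\Delta^1$, compatible with faces and degeneracies.
The morphisms $\Tn(h_t)$ satisfy the same compatibilities.
They form a simplicial homotopy in $\Bim(A^{\otimes n},B^{\otimes n})$, namely the composite of $h^{\otimes n}$ with the $\Sigma_n$-equivariant diagonal $\Delta^1\to(\Delta^1)^n$.
Applying $\Nm$ shows that $\Pn(f)$ and $\Pn(g)$ are homotopic.
So the functor $\Pn$ preserves homotopy equivalences.

(\ref{it:tensor}):
Put $M=\DK(X)$ and $M'=\DK(X')$.
Then
\begin{align*}
\Pn(X)\otimes_{B^{\otimes n}}\Pn(X')
&\simeq\Nm\bigl(\Tn(M)\otimes_{B^{\otimes n}}\Tn(M')\bigr)\\
&\cong\Nm\bigl(\Tn(M\otimes_BM')\bigr)\\
&\cong\Pn\bigl(\Nm(M\otimes_BM')\bigr)\\
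&\simeq\Pn(X\otimes_BX').
\end{align*}
The first step is the Eilenberg--Zilber theorem for the biadditive functor $\otimes_{B^{\otimes n}}$ on $\Gamma\wr\Sigma_n$-equivariant bimodules.
The second is~\eqref{eq:monoidal}, and the third uses $\DK\circ\Nm\cong\mathrm{id}$.
The last combines the Eilenberg--Zilber theorem for $\otimes_B$ with~(\ref{it:homotopy}).

(\ref{it:shuffle}):
Equivariance follows from the naturality, associativity and symmetry of the shuffle map.
The rest is the Eilenberg--Zilber theorem, applied $n-1$ times to the external tensor product.
\end{proof}

\subsection{Powers of spheres}

The effect of $\Pn$ on a shift is described by the following complex.
For $d\ge1$ let $S^d=\Delta^d/\partial\Delta^d$.
Let $V_d$ be the reduced normalized chain complex, with integer coefficients, of the smash power $(S^d)^{\wedge n}$.
It is a bounded complex of finitely generated permutation $\Z\Sigma_n$-modules.
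A basis is given by the nondegenerate simplices other than the base point.
We let $\Gamma\wr\Sigma_n$ act on it through $\Sigma_n$.

\begin{lemma}\label{lem:sphere}
\begin{enumerate}[(i)]
\item\label{it:shift}
For every $(\Gamma,\Lambda)$-algebra $A$ there is an equivariant isomorphism $\Pn(A[d])\cong A^{\otimes n}\otimes_\Z V_d$.
\item\label{it:sphere}
The evaluation map $V_d^*\otimes_\Z V_d\to\Z$ is a homotopy equivalence of complexes of $\Z\Sigma_n$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:shift}):
Write $\widetilde\Z[-]$ for the reduced free abelian group on a pointed set.
Since $\Nm(\widetilde\Z[S^d])=\Z[d]$, we have $\DK(A[d])\cong A\otimes_\Z\widetilde\Z[S^d]$.
Applying $\Tn$ gives $A^{\otimes n}\otimes_\Z\widetilde\Z[(S^d)^{\wedge n}]$.

(\ref{it:sphere}):
Let $Q\le\Sigma_n$ be a $p$-subgroup with $c$ orbits on $\{1,\dots,n\}$.
A simplex of $(S^d)^{\wedge n}$ other than the base point is an $n$-tuple of such simplices of $S^d$.
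It is fixed by $Q$ exactly when the tuple is constant on orbits.
So the fixed simplicial set is $(S^d)^{\wedge c}$.
The faces of a fixed simplex are fixed.
In particular, a fixed simplex that is degenerate in $(S^d)^{\wedge n}$ is degenerate in the fixed simplicial set.
It follows that $F=(k\otimes_\Z V_d)(Q)$ is the reduced normalized chain complex of $(S^d)^{\wedge c}$ over $k$.
Its homology is $k$, in degree $cd$.

The Brauer construction at $Q$ takes the evaluation map of $k\otimes_\Z V_d$ to the evaluation map $F^*\otimes_kF\to k$.
The latter is a quasi-isomorphism by the K\"unneth formula.
Now apply Lemma~\ref{lem:contractible} to the cone of the evaluation map of~$V_d$.
\end{proof}

\subsection{Invertibility}

\begin{theorem}\label{thm:invertible}
Let $A$ and $B$ be $(\Gamma,\Lambda)$-algebras, and let $X$ be an equivariant Rickard complex for $(A,B)$ in nonnegative degrees.
Then $\Pn(X)$ is an equivariant Rickard complex for the $(\Gamma\wr\Sigma_n,\Lambda^n)$-algebras $A^{\otimes n}$ and $B^{\otimes n}$.
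\end{theorem}

\begin{proof}
By Proposition~\ref{prop:power}(\ref{it:terms}), the complex $\Pn(X)$ is bounded and its terms are finitely generated projective on either side.
Let $Y$ be an inverse of $X$, and choose $d\ge1$ such that $Y[d]$ lies in nonnegative degrees.
We have $X\otimes_BY[d]\simeq A[d]$ and $Y[d]\otimes_AX\simeq B[d]$.
Parts (\ref{it:homotopy}) and (\ref{it:tensor}) of Proposition~\ref{prop:power}, together with Lemma~\ref{lem:sphere}(\ref{it:shift}), give
\begin{align*}
\Pn(X)\otimes_{B^{\otimes n}}\Pn(Y[d])&\simeq\Pn(A[d])\cong A^{\otimes n}\otimes_\Z V_d,\\
\Pn(Y[d])\otimes_{A^{\otimes n}}\Pn(X)&\simeq\Pn(B[d])\cong B^{\otimes n}\otimes_\Z V_d.
\end{align*}
The group $\Lambda^n$ acts trivially on $V_d^*$, so $\Pn(Y[d])\otimes_\Z V_d^*$ is a bounded complex in $\Bim(B^{\otimes n},A^{\otimes n})$.
Tensor both displayed lines with $V_d^*$ over $\Z$.
By Lemma~\ref{lem:sphere}(\ref{it:sphere}), the right sides become homotopy equivalent to $A^{\otimes n}$ and $B^{\otimes n}$.
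Hence $\Pn(Y[d])\otimes_\Z V_d^*$ is an inverse of $\Pn(X)$.
\end{proof}

\section{Wreath products}\label{sec:wreath}

Here we deduce the theorem on wreath products and then show that the ordinary tensor power cannot replace $\Pn$.
Throughout the section, $A$ and $B$ are algebras without a group action and $\Sigma$ is any subgroup of $\Sigma_n$.

\subsection{The Rickard complex}

For groups $G$ and $H$, we identify $(G\times H)\wr\Sigma$ with the subgroup of $(G\wr\Sigma)\times(H\wr\Sigma)$ consisting of the pairs with equal images in~$\Sigma$.

\begin{theorem}\label{thm:wreath}
Let $X$ be a Rickard complex for $(A,B)$, shifted so that it lies in nonnegative degrees.
Put $W=\Pn(X)\rtimes\Sigma$.
\begin{enumerate}[(i)]
\item\label{it:rickard}
$W$ is a Rickard complex for $(A\wr\Sigma,B\wr\Sigma)$.
\item\label{it:splendid}
Suppose that $A=RGb$ and $B=RHc$ for central idempotents $b$ and $c$, and that the terms of $X$ lie in $\Perm(G\times H,E)$.
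Then the terms of $W$ lie in
\[
\Perm\bigl((G\wr\Sigma)\times(H\wr\Sigma),\,E\wr\Sigma\bigr).
\]
In particular, if $X$ is $D$-splendid, then $W$ is $(D\wr\Sigma)$-splendid.
If $R=\cO$ and $X$ consists of $p$-permutation modules, then so does $W$.
\item\label{it:compare}
The shuffle map induces a quasi-isomorphism $X^{\otimes n}\rtimes\Sigma\to W$.
It is a homotopy equivalence if $|\Sigma|$ is a unit in~$R$.
\end{enumerate}
\end{theorem}

Thus $W$ induces the derived equivalence of \cite{MM}, and it is homotopy equivalent to Marcus's complex under his hypothesis on~$|\Sigma|$.

\begin{proof}
(\ref{it:rickard}):
Apply Theorem~\ref{thm:invertible} with $\Gamma=1$ and restrict the action from $\Sigma_n$ to $\Sigma$.
Then apply Proposition~\ref{prop:extension} with $\Lambda=1$ and $\widetilde\Lambda=\Sigma$.

(\ref{it:splendid}):
Put $L=G\times H$.
Let $M$ be a direct summand of $R[L\times_E\Omega]$ for a finite $E$-set $\Omega$.
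Then $M^{\otimes n}$ is a direct summand of the permutation module on the $L\wr\Sigma$-set
\[
(L\times_E\Omega)^n\cong(L\wr\Sigma)\times_{E\wr\Sigma}\Omega^n.
\]
By Proposition~\ref{prop:power}(\ref{it:terms}), every term $M'$ of $\Pn(X)$ therefore lies in $\Perm(L\wr\Sigma,E\wr\Sigma)$.
The group $(G\wr\Sigma)\times(H\wr\Sigma)$ permutes the summands $M'\otimes\sigma$ of $M'\rtimes\Sigma$ transitively, and the stabilizer of $M'\otimes1$ is $L\wr\Sigma$.
So $M'\rtimes\Sigma$ is induced from $M'$, which proves the claim.
The two special cases are $E=\Delta D$, for which $E\wr\Sigma=\Delta(D\wr\Sigma)$, and $E=G\times H$.

(\ref{it:compare}):
By Proposition~\ref{prop:power}(\ref{it:shuffle}), the cone of the shuffle map is contractible as a complex of $(A^{\otimes n},B^{\otimes n})$-bimodules.
If $|\Sigma|$ is a unit, a contraction can be averaged over $\Sigma$.
Both claims follow because $-\rtimes\Sigma$ is an exact additive functor.
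\end{proof}

\subsection{The ordinary tensor power}

The following proposition is stated over a field.
It applies to blocks over $\cO$ by reduction to the residue field.

\begin{proposition}\label{prop:naive}
Let $X$ be a Rickard complex for two finite-dimensional $k$-algebras $A$ and $B$, with $A$ indecomposable.
Suppose that $p$ divides $|\Sigma|$ and that $X^{\otimes n}\rtimes\Sigma$ is a Rickard complex.
Then $X$ has only one nonzero term.
\end{proposition}

\begin{proof}
Put $C=\End_{B^\op}(X)$, so that $C\simeq A$.
Choose $\sigma\in\Sigma$ of order $p$, with $c\ge1$ cycles of length $p$ and $f$ fixed points.
By Lemma~\ref{lem:basic}(\ref{it:end}),
\[
\End_{(B\wr\Sigma)^\op}(X^{\otimes n}\rtimes\Sigma)\simeq A\wr\Sigma
\]
as complexes of bimodules over $A\wr\Sigma$.
In particular this holds for the action of $\sigma$ by conjugation.
The left side is graded by $\Sigma$.
Its identity component is $C^{\otimes n}$, on which $\sigma$ permutes the factors with the Koszul signs.
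The sum of the other components is also stable under $\sigma$.
Hence $C^{\otimes n}(\langle\sigma\rangle)$ has homology only in degree~$0$.

Choose a homogeneous basis of $C$.
A $p$-cycle permutes the resulting basis of $C^{\otimes p}$ up to sign.
The basis vectors that it fixes up to sign are the $v^{\otimes p}$.
These are actually fixed, because $1$ is the only $p$-th root of unity in $k$.
The other basis vectors span a free module over the group generated by the cycle.
So $C^{\otimes p}$ is a complex of permutation modules, and its Brauer construction $F$ is concentrated in degrees divisible by $p$, with $\dim F_{pi}=\dim C_i$.
In particular $F$ has zero differential.
Now
\[
C^{\otimes n}(\langle\sigma\rangle)\cong F^{\otimes c}\otimes C^{\otimes f}
\]
has homology $F^{\otimes c}\otimes A^{\otimes f}$.
Therefore $F$, and with it $C$, is concentrated in degree~$0$.

The differential of $X$ is an element of $C_{-1}$, so it vanishes.
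The projections onto the nonzero terms of $X$ are then nonzero orthogonal idempotents in the endomorphism ring of $X$ in $\Ho(A,B)$.
That ring is $Z(A)$, which is local, so there is only one such term.
\end{proof}

\section{Examples}\label{sec:examples}

We write out the smallest case of the construction and list some unconditional consequences.
From now on $R=\cO$.
We write $b_0(G)$ for the principal block idempotent of $\cO G$ and $B_0(G)$ for the principal block algebra.
We use three standard facts.
\begin{itemize}
\item $B_0(G\times G')=B_0(G)\otimes B_0(G')$.
\item If $Z$ is a normal $p'$-subgroup of $G$, the quotient map induces an isomorphism $B_0(G)\cong B_0(G/Z)$.
\item If $K$ is normal of $p$-power index in $G$, then $b_0(K)=b_0(G)$.
\end{itemize}
In this section only, $k$ is algebraically closed.

\subsection{Two-term complexes}

Let $X=(X_1\xrightarrow{\partial}X_0)$ and $n=2$.
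Listing the nondegenerate summands as in the proof of Proposition~\ref{prop:power}(\ref{it:terms}) gives
\[
\mathsf P_2(X)=\Bigl((X_1\otimes X_1)^{\oplus2}\longrightarrow(X_1\otimes X_1)\oplus(X_1\otimes X_0)\oplus(X_0\otimes X_1)\longrightarrow X_0\otimes X_0\Bigr),
\]
where the transposition interchanges the two summands in degree $2$.
Let $p=2$ and $\cO=k$.
In the Brauer construction at the transposition, the class of $x\otimes x$ for $x\in X_1$ lies in degree $1$ and maps to the class of $\partial x\otimes\partial x$.
So we recover the Frobenius twist of $X$, including its differential.
In the ordinary square $X^{\otimes2}$ the element $x\otimes x$ lies in degree $2$, and the differential is lost.

\subsection{Wreath products of symmetric groups}

The principal block of $\Sigma_p$ is splendidly Rickard equivalent to $\cO[C_p\rtimes C_{p-1}]$ by \cite{Ro1}.
Theorem~\ref{thm:wreath} shows that
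\[
B_0(\Sigma_p)\wr\Sigma_w\qquad\text{and}\qquad\cO[(C_p\rtimes C_{p-1})\wr\Sigma_w]
\]
are splendidly Rickard equivalent for every $w\ge1$.
The case $w<p$ is the one used in \cite{ChR}.

\subsection{Groups with an abelian hyperfocal subgroup}

Let $K=O^p(K)$ have an abelian Sylow $p$-subgroup $D$, and suppose that there is a $D$-splendid Rickard complex for $(B_0(K),B_0(N_K(D)))$.
This holds if $D$ is cyclic \cite{Ro1}, and for $K=A_5$ and $p=2$ \cite[\S3]{Ri}.
Let $\Sigma$ be a $p$-subgroup of $\Sigma_n$ and put $G=K\wr\Sigma$.
Then $O^p(G)=K^n$, the hyperfocal subgroup is $D^n$, and $N_G(D^n)=N_K(D)\wr\Sigma$.
Moreover,
\[
B_0(G)=B_0(K)\wr\Sigma,\qquad B_0(N_G(D^n))=B_0(N_K(D))\wr\Sigma .
\]
By Theorem~\ref{thm:wreath}, the principal block of $G$ satisfies the splendid form of Rouquier's conjecture.

\subsection{Endotrivial complexes}

Take $A=B=\cO=k$ and $\Lambda=1$.
An invertible complex of $p$-permutation $k\Gamma$-modules is an endotrivial complex in the sense of Miller \cite{Mi}.
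He showed that the ordinary tensor induction of complexes does not preserve this property.
If $\Gamma$ has index $n$ in $G$, a choice of coset representatives gives a homomorphism $G\to\Gamma\wr\Sigma_n$.
Restricting $\Pn$ along it defines a tensor induction for complexes in nonnegative degrees.
This one does preserve endotriviality, by Theorem~\ref{thm:invertible} and Proposition~\ref{prop:power}(\ref{it:terms}).

\section{Applications to principal blocks}\label{sec:principal}

This section reduces the equivariant form of Brou\'e's conjecture for principal blocks to almost simple groups.
The group-theoretic outline is that of \cite{Ma} and \cite[\S4]{CrR}.
Theorem~\ref{thm:invertible} is what allows the quotient group to have order divisible by~$p$.

\subsection{Good pairs}

Let $K$ be a normal subgroup of $G$ with an abelian Sylow $p$-subgroup $D$.
Put
\[
H=N_G(D),\qquad K'=N_K(D)=K\cap H.
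\]
Then $G=KH$ by the Frattini argument, and $H$ contains a Sylow $p$-subgroup of $G$.
Conjugation and the inclusion of $K'$ make $\cO K$ and $\cO K'$ into $(H,K')$-algebras.
The same holds for their $H$-stable direct factors, such as $B_0(K)$ and $B_0(K')$.

An equivariant $(\cO K,\cO K')$-bimodule is the same thing as an $\cO[K\rtimes H]$-module.
Indeed, the right action is recovered from the left action of $K$ and the action of $H$ by
\begin{equation}\label{eq:right}
m\,y=y\cdot{}^{y^{-1}}m\qquad(y\in K').
\end{equation}
We call a complex of such bimodules \emph{splendid} if its terms lie in $\Perm(K\rtimes H,H)$.
Explicitly, they are direct summands of modules $\cO K\otimes U$, where $U$ is a finitely generated permutation $\cO H$-module, $K$ acts on the first factor by left multiplication, and $H$ acts diagonally.

\begin{definition}
The pair $(G,K)$ is \emph{good} if there is a splendid equivariant Rickard complex for the $(H,K')$-algebras $B_0(K)$ and $B_0(K')$.
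\end{definition}

The splendid form of Brou\'e's conjecture for $B_0(K)$ says that $(K,K)$ is good.
Its equivariant form says that $(G,K)$ is good.

\begin{remark}\label{rem:coprime}
The map $(x,h)\mapsto(xh,h)$ identifies $K\rtimes H$ with the subgroup $(K\times K')\Delta H$ of $G\times H$.
If $p$ does not divide $[G:K]$, Lemma~\ref{lem:basic}(\ref{it:average}) shows that the equivariance of the homotopies is automatic.
In that case $(G,K)$ is good as soon as a splendid complex for $(K\times K')\Delta H$ restricts to a Rickard complex for $(B_0(K),B_0(K'))$.
This is the extension condition of \cite{Ma,CrR}.
\end{remark}

\begin{proposition}\label{prop:good}
If $(G,K)$ is good, then there is an $H$-splendid Rickard complex for $(\cO G\,b_0(K),\cO H\,b_0(K'))$.
If $G/K$ is a $p$-group, these two algebras are $B_0(G)$ and $B_0(H)$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:extension} with $\Lambda=K'$ and $\widetilde\Lambda=H$.
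Since $G=KH$ and $K\cap H=K'$, multiplication identifies the extended algebras with $\cO G\,b_0(K)$ and $\cO H\,b_0(K')$.
The terms of the extended complex are direct summands of modules
\[
\cO G\otimes_{\cO K}(\cO K\otimes U)=\Ind_H^{G\rtimes H}U.
\]
The isomorphism $G\rtimes H\cong G\times H$, $(g,h)\mapsto(gh,h)$, takes $H$ to $\Delta H$.
So the extended complex is $H$-splendid.
The last assertion follows from $H/K'\cong G/K$.
\end{proof}

\subsection{Sections of order prime to $p$}

\begin{lemma}\label{lem:quotient}
Let $Z\le K$ be a normal $p'$-subgroup of $G$.
If $(G/Z,K/Z)$ is good, then so is $(G,K)$.
\end{lemma}

\begin{proof}
By Sylow's theorem in $DZ$, the normalizers of $DZ/Z$ in $G/Z$ and in $K/Z$ are the images of $H$ and $K'$.
The quotient maps identify the principal blocks of $K$ and $K'$ with those of their images.
So restriction along $(H,K')\to(HZ/Z,K'Z/Z)$ gives an equivariant Rickard complex for $(B_0(K),B_0(K'))$.
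Its terms are direct summands of modules $\cO[K/Z]\otimes U$.
The idempotent $|Z|^{-1}\sum_{z\in Z}z$ exhibits $\cO[K/Z]$ as a direct summand of the $\cO[K\rtimes H]$-module $\cO K$.
Hence the complex is splendid.
\end{proof}

The next step needs more care.
An extended equivalence need not match the two principal blocks, and we correct it by a linear character.

\begin{lemma}\label{lem:index}
Let $K_0\le K$ be a normal subgroup of $G$ whose index in $K$ is prime to $p$.
If $(G,K_0)$ is good, then so is $(G,K)$.
\end{lemma}

\begin{proof}
The group $D$ is also a Sylow subgroup of $K_0$.
Put $K_0'=N_{K_0}(D)$, and let $X$ be a splendid equivariant Rickard complex for $(B_0(K_0),B_0(K_0'))$.

\emph{Step 1: extension.}
We have $K=K_0K'$ and $K_0\cap K'=K_0'$.
Proposition~\ref{prop:extension}, applied to $K_0'\le K'$, shows that $\widetilde X=\cO K\otimes_{\cO K_0}X$ is a splendid equivariant Rickard complex for $(\cO K\,b_0(K_0),\cO K'\,b_0(K_0'))$.
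By Lemma~\ref{lem:basic}(\ref{it:idempotent}), there is an $H$-stable block idempotent $c$ of $\cO K'$ such that
\[
Y=b_0(K)\widetilde Xc\simeq b_0(K)\widetilde X
\]
is a splendid equivariant Rickard complex for $(B_0(K),\cO K'c)$.

\emph{Step 2: a local invariant.}
Put $C=C_K(D)\le K'$ and $C_0=C_{K_0}(D)$.
For an $\cO[K\rtimes H]$-module $M$, let $M(D)$ be the Brauer construction at the subgroup $D$ of $H$.
In terms of bimodules this is the Brauer construction at $\Delta D$.
It is a $k[C\rtimes H]$-module, so
\[
\Phi_K(M)=k\otimes_{kC}M(D)
\]
defines an additive functor to $kH$-modules.
For a permutation module $U$ we have $(\cO K\otimes U)(D)=kC\otimes_kU(D)$, and so $\Phi_K(\cO K\otimes U)=U(D)$.
The same holds for $K_0$.
Consequently the inclusion $X\to\widetilde X$ induces an isomorphism $\Phi_{K_0}(X)\cong\Phi_K(\widetilde X)$.

Let $z$ be a central element of $\cO K$ or of $\cO K'$, acting on the left or on the right respectively.
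On $M(D)$ it acts as the element $\Br_D(z)\in kC$ obtained by discarding the terms of $z$ outside $C$.
The elements $z$ and $\Br_D(z)$ have the same augmentation in $k$, because the nontrivial $D$-orbits have length divisible by $p$.
In particular $b_0(K)$ acts as the identity on $\Phi_K(\widetilde X)$.
We conclude that
\begin{equation}\label{eq:phi}
\Phi_K(Y)\simeq\Phi_{K_0}(X).
\end{equation}

\emph{Step 3: the total homology of \eqref{eq:phi} has dimension one.}
To see this we may assume that $k$ is algebraically closed.
We use Rickard's theorem \cite[Theorem~4.1]{Ri}.
It states that if two groups have a common Sylow subgroup $D$ with the same fusion, then the Brauer construction at $\Delta Q$, for $Q\le D$, takes a $D$-splendid Rickard complex between their principal blocks to a Rickard complex between the principal blocks over $k$ of the centralizers of $Q$.
As $D$ is abelian, $K_0'$ controls fusion in $K_0$ by Burnside's theorem.
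Moreover, $C_0$ is the direct product of $D$ and a $p'$-group, so the principal block of $kC_0$ is $kD$.
Thus $X(D)$ is a Rickard complex for $(kD,kD)$.

As a complex of left modules over the local algebra $kD$, it is homotopy equivalent to a bounded complex $F$ of finitely generated free modules whose differential has image in the radical.
By Lemma~\ref{lem:basic}(\ref{it:end}), the homology of $\End_{kD}(F)$ is $kD$ in degree $0$.
Let $F_i$ and $F_j$ be the lowest and highest nonzero terms.
A map $F_j\to F_i$ whose image is not in the radical is a cycle in $\End_{kD}(F)$, and it is not a boundary.
So $i=j$.
Comparing dimensions now shows that $F_i$ has rank one.
Hence $\Phi_{K_0}(X)=k\otimes_{kD}X(D)$ has one-dimensional homology.

\emph{Step 4: twisting.}
The group $H$ acts on the homology of $\Phi_K(Y)$ by a character $H\to k^\times$.
Lift it to a character $\chi\colon H\to\cO^\times$ of order prime to $p$.
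Let $Y'$ be the complex $Y$ with the same left action of $K$ and with the action of $H$ multiplied by $\chi^{-1}$.
It is splendid, because the rank-one module $\chi^{-1}$ is a direct summand of $\cO[H/\ker\chi]$.

By~\eqref{eq:right}, the right action on $Y'$ is the one on $Y$ twisted by the $H$-equivariant algebra automorphism $\alpha\colon y\mapsto\chi(y)y$ of $\cO K'$.
Put $c'=\alpha^{-1}(c)$.
The twist changes neither the two endomorphism complexes in Lemma~\ref{lem:basic}(\ref{it:end}) nor the action of $H$ on them.
So $Y'$ is an equivariant Rickard complex for $(B_0(K),\cO K'c')$.

The character $\chi$ is trivial on $D$.
Hence $H$ acts trivially on the one-dimensional homology of $\Phi_K(Y')$.
The left action of $C$ on this homology is trivial by the definition of $\Phi_K$, so by~\eqref{eq:right} its right action is trivial as well.
By Step~2, $c'$ therefore acts on it through its augmentation.
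But $c'$ acts as the identity on $Y'$.
So the block idempotent $c'$ has nonzero augmentation, which means that $c'=b_0(K')$.
\end{proof}

\subsection{The reduction theorem}

Let $\cX$ be a class of finite groups that is closed under isomorphisms, subgroups and quotients, and that contains $E$ whenever it contains $E/O_{p'}(E)$.
Examples are the $p'$-groups, the $p$-nilpotent groups, and all finite groups.

\begin{theorem}\label{thm:reduction}
Let $K$ be a normal subgroup of $G$ with abelian Sylow $p$-subgroups, such that $G/K\in\cX$.
Suppose that $(\widehat S,S)$ is good whenever $S$ is a nonabelian composition factor of $K$ of order divisible by $p$ and $S\le\widehat S\le\Aut(S)$ with $\widehat S/S\in\cX$.
Then $(G,K)$ is good.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:quotient} we may assume that $O_{p'}(K)=1$.
The group $G/O^{p'}(K)$ has a normal $p'$-subgroup with quotient $G/K$, so it lies in $\cX$.
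By Lemma~\ref{lem:index} we may therefore also assume that $K=O^{p'}(K)$.

A finite group with abelian Sylow $p$-subgroups and with no nontrivial normal subgroup or quotient of order prime to $p$ is a direct product of an abelian $p$-group and nonabelian simple groups.
This consequence of the classification of finite simple groups is in \cite[\S5]{FH}.
Write
\[
K=D_0\times S_1\times\dots\times S_r,
\]
where $D_0=Z(K)$ and the $S_i$ are nonabelian simple of order divisible by $p$.
Put $D_i=D\cap S_i$ and $S_i'=N_{S_i}(D_i)$.
Then
\[
D=D_0\times D_1\times\dots\times D_r,\qquad K'=D_0\times S_1'\times\dots\times S_r',
\]
and $H$ permutes the groups $S_i$.

Consider one orbit of $H$, say $\{S_1,\dots,S_n\}$.
Put $T=S_1\times\dots\times S_n$ and $T'=T\cap K'$.
Write $S=S_1$ and $S'=S_1'$, and let $\widehat S$ be the image of $N_G(S)$ in $\Aut(S)$.
The group $\widehat S/S$ is a quotient of $N_G(S)/K$, so it lies in $\cX$.
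Put $\Gamma=N_{\widehat S}(D_1)$.
By hypothesis there is a splendid equivariant Rickard complex $X_S$ for the $(\Gamma,S')$-algebras $B_0(S)$ and $B_0(S')$.
We shift it into nonnegative degrees.

Choose $h_i\in H$ with $h_iSh_i^{-1}=S_i$, and use these elements to identify $T$ with $S^n$.
Since $h_i$ normalizes $D$, this identifies $T'$ with $(S')^n$.
If $h\in H$ conjugates $S_i$ to $S_j$, then $h_j^{-1}hh_i$ normalizes $S$ and $D_1$, so it induces an element of $\Gamma$.
The conjugation action of $H$ on $T$ is therefore given by a homomorphism
\[
\varphi\colon H\to\Gamma\wr\Sigma_n\le\Aut(S^n).
\]
Its restriction to $K'$ is the projection onto $(S')^n$.
So $\varphi$ is a homomorphism of pairs $(H,K')\to(\Gamma\wr\Sigma_n,(S')^n)$.

Let $X_T$ be the restriction of $\Pn(X_S)$ along $\varphi$.
By Theorem~\ref{thm:invertible}, it is an equivariant Rickard complex for the $(H,K')$-algebras $B_0(T)$ and $B_0(T')$, where $u$ is given by the projection $K'\to T'$.
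By Proposition~\ref{prop:power}(\ref{it:terms}), its terms are direct summands of $\cO[T\rtimes H]$-modules
\[
(\cO S\otimes U)^{\otimes n}\cong\cO T\otimes U^{\otimes n}.
\]
Here $U$ is a permutation $\cO\Gamma$-module, so $U^{\otimes n}$ is a permutation $\cO H$-module.

Finally, regard $\cO D_0$ as an $(H,K')$-algebra through the projection $K'\to D_0$, and form
\[
X=\cO D_0\otimes\bigotimes_TX_T,
\]
with one factor $X_T$ for each orbit.
The tensor products of the corresponding algebras are $B_0(K)$ and $B_0(K')$, with their standard $(H,K')$-structures.
So $X$ is an equivariant Rickard complex for $(B_0(K),B_0(K'))$.
It is splendid because $\cO D_0\otimes\bigotimes_T\cO T=\cO K$.
\end{proof}

\begin{corollary}\label{cor:rouquier}
Let $P$ be a Sylow $p$-subgroup of $G$, and suppose that $D=P\cap O^p(G)$ is abelian.
Suppose that $(\widehat S,S)$ is good whenever $S$ is a nonabelian composition factor of $G$ of order divisible by $p$ and $S\le\widehat S\le\Aut(S)$ with $\widehat S/S$ $p$-nilpotent.
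Then there is a $P$-splendid Rickard complex for $(B_0(G),B_0(N_G(D)))$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:reduction} to $K=O^p(G)$ and the class of $p$-nilpotent groups.
Then apply Proposition~\ref{prop:good}, noting that $P$ is a Sylow subgroup of $N_G(D)$.
\end{proof}

\begin{remark}
For the groups $\widehat S$ in the corollary, $O^p(\widehat S)/S$ is a $p'$-group.
The hyperfocal subgroup of $\widehat S$ is therefore a Sylow subgroup of $S$, and the hypothesis is an equivariant form of Rouquier's conjecture for $\widehat S$ itself.
If $p$ does not divide $|\Out(S)|$, Remark~\ref{rem:coprime} shows that the condition on $S$ is the one already required in the reduction of Brou\'e's conjecture, however $P$ permutes the components isomorphic to~$S$.
\end{remark}

\end{document}
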